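# Lindström's conjecture by perspectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flórez proved Lindström's conjecture that the matroid $M(n)$ is algebraic only when $n$ is prime. We give a short proof from first principles. We move the configuration into a second plane and use perspectivities to show that taking every $m$-th point, for $0<m<n$, cannot shorten its period. The proof needs no harmonic conjugation, no algebraic groups, and no case distinction on $n$. A separate last section gives a short proof of Flórez's extension to harmonic matroids.

## 1. Introduction

For $n\ge2$, let $M(n)$ be the simple matroid of rank 3 with points $a_i,b_i$ $(i\in\mathbb Z_n)$ and $c_0,c_1,d$, whose lines with more than two points are

$$\{a_0,\dots,a_{n-1},d\},\qquad \{b_0,\dots,b_{n-1},d\},\qquad \{c_0,c_1,d\},$$

$$\{a_i,b_i,c_0\},\qquad \{a_i,b_{i+1},c_1\}\qquad (i\in\mathbb Z_n).$$

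A matroid is *algebraic* if, for some field extension $K/F$, its elements can be mapped into $K$ so that independence becomes algebraic independence over $F$.

**Theorem 1** (Flórez [3]). *$M(n)$ is algebraic if and only if $n$ is prime.*

### Previous work

Gordon [6] proved that, for a prime $p$, the matroid $M(p)$ is algebraic exactly in characteristic $p$. Lindström [10] showed that $M(n)$ is not algebraic for even $n>2$, and conjectured the same for all composite $n$.

Flórez's proof [3] takes as input Lindström's theorem [9] that harmonic conjugates exist and are unique in full algebraic matroids. One induction on harmonic conjugates extends $M(n)$ to a complete lift matroid. Two further inductions, using modular division of indices, exclude that matroid when $p^2\mid n$ and when $n$ has two distinct prime factors. This is the simplest proof I know of, and it is the one relied on in the later papers [4, 5].

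Another route is the Evans–Hrushovski coordinatization of projective planes in algebraically closed fields by skew fields ([2]; see also [1, §2]). That theory rests on the group configuration theorem of model theory.

### What is new

The theorem is Flórez's, and the contribution here is the proof in Sections 3 and 4. A single perspectivity lemma, applied twice, replaces the harmonic conjugate theorem and all three of the inductions above. Only one point is added to the plane of $M(n)$, and the only arithmetic is $mk\equiv0 \pmod n$ for $n=mk$.

The ingredients are classical. One is the lemma of Ingleton and Main [7], stated explicitly by Lindström [8]; we include its short proof. The other is the spatial converse of Desargues' theorem, which Lindström [8] established for algebraic matroids; it is reproved at the start of the proof of Lemma 3. Nothing is assumed beyond standard facts about fields and polynomials.

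Sections 2–4 are the complete proof of Theorem 1. Section 5 is independent of them and proves the harmonic-matroid version from [3].

## 2. Points, lines and planes in a field

Let $F\subset\Omega$ be algebraically closed fields, with $\Omega$ of transcendence degree 4 over $F$. A *flat* is an algebraically closed intermediate field, and its *rank* is its transcendence degree over $F$. Flats of rank 1, 2, 3 are *points*, *lines*, *planes*. We write $XY$ for the smallest flat containing $X$ and $Y$, and $x\in X$ when the point $x$ is contained in $X$.

The following facts hold in every matroid:

- Two distinct lines share at most one point.
- A line shares at most one point with a plane that does not contain it.
- Two distinct planes containing a line intersect exactly in that line.
- Two lines with a common point are coplanar.

Coplanar lines need not meet. Part (b) below is the substitute.

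**Lemma 2.**

(a) *If a line $L$ lies in a plane $\Pi$, then some automorphism of $\Omega$ fixes $L$ elementwise and maps $\Pi$ to a different plane.*

(b) (Ingleton–Main) *Three lines that are pairwise coplanar, but not all coplanar, have a common point.*

*Proof.* (a) Choose field elements $s\in\Pi\setminus L$ and $t\in\Omega\setminus\Pi$. They form a transcendence basis of $\Omega$ over $L$. The $L$-automorphism of $L(s,t)$ that exchanges them extends to $\Omega$.

(b) Let $L_1,L_2,L_3$ be the lines, so that $L_1L_2$, $L_1L_3$, $L_2L_3$ are three distinct planes. Let $s,t$ be a transcendence basis of $L_3$ over $F$. For $i=1,2$, the field $L_iL_3$ has transcendence degree 1 over $L_i$, so $f_i(s,t)=0$ for some irreducible polynomial $f_i$ over $L_i$. Since $L_i$ is algebraically closed, $f_i$ remains irreducible over $L_1L_2$.

If $f_1,f_2$ were coprime over $L_1L_2$, taking resultants would make $s,t$ algebraic over $L_1L_2$. This is impossible because $L_3\not\subseteq L_1L_2$. So $f_1,f_2$ are proportional. Scale them so that the same monomial has coefficient 1 in both. Then $f_1=f_2$ has its coefficients in $L_1\cap L_2$. These are not all in $F$, since $s,t$ are independent over $F$. Hence $L_1\cap L_2$ is a point, and it lies in $L_1L_3\cap L_2L_3=L_3$. ∎

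We call the image of a figure in $\Pi$ under an automorphism as in (a) a *copy over $L$*. The copy lies in a different plane and has the same incidences as the original. Points of $L$ are unchanged.

## 3. Ladders

Let $A,B,C$ be three distinct coplanar lines through a point $d$. A *ladder* $(a_i,b_i;c_0,c_1,d)$ consists of points $a_i\in A$ and $b_i\in B$ for $i\ge0$, and $c_0,c_1\in C$, all different from $d$, such that $b_0\ne b_1$ and all the triples

$$a_i,b_i,c_0\qquad\text{and}\qquad a_i,b_{i+1},c_1$$

are collinear. The sequences $(a_i)$ and $(b_i)$ may repeat. A ladder is generated from its first points by the rules

$$b_{i+1}=B\cap a_ic_1,\qquad a_{i+1}=A\cap b_{i+1}c_0. \tag{1}$$

For two ladders $\Lambda,\Lambda'$, a prime denotes the corresponding point or line of $\Lambda'$.

**Lemma 3.** *Let $\Lambda,\Lambda'$ be ladders in different planes $\Pi,\Pi'$. Suppose that*

$$\text{(i)}\ \ (c_0,c_1,d)=(c_0',c_1',d')\qquad\text{or}\qquad \text{(ii)}\ \ (a_0,b_0,c_0)=(a_0',b_0',c_0').$$

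*Then the ladders are in perspective: there is a point $o$, in neither plane, such that $ox=ox'$ for every point $x$ of $\Lambda$.*

*Proof.* The three shared points lie on the line $L=\Pi\cap\Pi'$. Let $T$ be the triangle with vertices $a_0,b_0,b_1$ in case (i), and $b_1,c_1,d$ in case (ii). Its sides pass through the shared points:

$$\begin{array}{llll}
\text{(i)} & c_0\in a_0b_0, & c_1\in a_0b_1, & d\in b_0b_1;\\
\text{(ii)} & a_0\in b_1c_1, & b_0\in b_1d, & c_0\in c_1d.
\end{array}$$

No vertex of $T$ lies on $L$; in case (ii) this uses $b_1\neq b_0$. The same statements hold for the corresponding triangle $T'$.

Corresponding sides of $T$ and $T'$ therefore meet, and so are coplanar. Hence the three lines $xx'$ joining corresponding vertices are pairwise coplanar. They are not all coplanar, since $T$ and $T'$ span different planes. By Lemma 2(b) they pass through a point $o$. Each of the three lines $xx'$ meets $\Pi$ only in $x$ and $\Pi'$ only in $x'$, so their common point $o$ lies in neither plane.

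Call a point or line $X$ of $\Lambda$ *matched* if $oX=oX'$. The shared points and the vertices of $T$ are matched. In both cases these are the six points $a_0,b_0,b_1,c_0,c_1,d$.

The line through two matched points is matched. So is a point $x=X\cap Y$ in (1), when the lines $X,Y$ are matched. Indeed, the planes $oX$ and $oY$ are distinct because $o\notin\Pi$, and both contain the lines $ox$ and $ox'$, so $ox=ox'$. Thus $A=a_0d$ and $B=b_0d$ are matched, and by (1) so are all the $a_i$ and $b_i$. ∎

## 4. Proof of Theorem 1

### Prime $n$

In the rational function field $\mathbb F_n(\alpha,\gamma,\delta)$, put

$$a_i=\alpha+i\delta,\qquad b_i=\alpha+\gamma+i\delta,\qquad c_j=\gamma+j\delta,\qquad d=\delta,$$

for $i\in\mathbb F_n$ and $j=0,1$. Linear forms are algebraically independent over $\mathbb F_n$ exactly when they are linearly independent. These forms give distinct points on three distinct lines through $d$. A collinear triple not contained in one of these lines must have the form $a_i,b_l,c_j$, and such a triple is dependent exactly when $l=i+j$. So the forms represent $M(n)$.

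### Composite $n$

Let $n=mk$ with $1<m,k<n$, and suppose that $M(n)$ is algebraic over $F$. Replacing $F$ by its algebraic closure does not affect algebraic independence. The representing elements generate a field of transcendence degree 3 over $F$. Let $\Pi$ be its algebraic closure, and let $\Omega=\overline{\Pi(t)}$ for a new variable $t$.

The elements of $M(n)$ now give distinct points of the plane $\Pi$. With indices read modulo $n$, they form a ladder $\Lambda$.

**Step 1. All the lines $a_jb_{j+m}$ pass through one point $c_m$ of $C$.**

Let $\Lambda'$ be a copy of $\Lambda$ over $C$, lying in a plane $\Pi'$, and put $N=a_0'b_m'$. Fix $j$, and apply Lemma 3(i) to the shifted ladder $(a_{j+i},b_{j+i};c_0,c_1,d)$ and $\Lambda'$. We get a point $o$ with

$$oa_j=oa_0',\qquad ob_{j+m}=ob_m'.$$

So the lines $a_jb_{j+m}$ and $N$ are coplanar. Together with $C$, the first of them spans $\Pi$ and the second spans $\Pi'\ne\Pi$. By Lemma 2(b), the lines $a_jb_{j+m}$, $N$ and $C$ have a common point. This point is $c_m:=N\cap C$, which does not depend on $j$.

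**Step 2. Take every $m$-th point.**

We have $b_m\ne b_0$, and $c_m\ne d$ because $d\notin a_0b_m$. So by Step 1,

$$(a_{mi},\,b_{mi};\ c_0,\,c_m,\,d)$$

is a ladder in $\Pi$. Let $\Lambda''$ be a copy of $\Lambda$ over the line $a_0b_0$. These two ladders share $a_0,b_0,c_0$. By Lemma 3(ii), there is a point $o$ outside the plane of $\Lambda''$ such that $oa_{mi}=oa_i''$ for all $i$. Since $a_{mk}=a_0$,

$$oa_k''=oa_{mk}=oa_0=oa_0''.$$

This line meets the plane of $\Lambda''$ in only one point, so $a_k''=a_0''$. As $\Lambda''$ is a copy of $\Lambda$, it follows that $a_k=a_0$. This contradicts $0<k<n$, and Theorem 1 is proved. ∎

*Remark.* The linear model above shows where the centres of perspectivity come from. The first copy replaces $\alpha$ by a new variable $\alpha'$, and the centre is $\alpha+j\delta-\alpha'$. The second replaces $\delta$ by $\delta''$, and the centre is $m\delta-\delta''$.

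## 5. Complement: harmonic matroids

Flórez proved more generally that $M(n)$ embeds in no harmonic matroid when $n$ is composite [3, Theorem 3.6 of the arXiv version]. Such a matroid may have no second plane, so a different argument is needed. The one below again treats all composite $n$ at once, with no division.

In a simple matroid, call $(p,q,r,s)$ a *quadrangle on* $(x;y,z)$ if no three of the points $p,q,r,s$ are collinear and the points $x,y,z$ satisfy

$$y=pq\cap rs,\qquad z=qr\cap ps,\qquad x=qs\cap yz.$$

The matroid is *harmonic* if, whenever there is a quadrangle on $(x;y,z)$, some point $h(x;y,z)$ of the line $yz$ lies on the side $pr$ of every quadrangle on $(x;y,z)$. This point differs from $y$ and $z$, since neither lies on $pr$.

**Theorem 4** (Flórez). *If $M(n)$ embeds in a harmonic matroid, then $n$ is prime.*

Step 1 below is Flórez's argument from [3]. Rows like those in Step 2 are constructed for prime $n$ in [4]. The new observation is that two quadrangles construct them for every $n$, after which primality follows at once.

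*Proof.* We work in the plane spanned by $M(n)$ and put $C=c_0d$.

**Step 1.** *There are points $c_0,\dots,c_{n-1}$ of $C$, different from $d$, such that $a_i,b_{i+j},c_j$ are collinear for all $i,j$.*

We have $c_0$ and $c_1$. Given $c_{j-1}$ and $c_j$, each $(a_i,a_{i+1},b_{i+j+1},b_{i+j})$ is a quadrangle on $(c_{j-1};d,c_j)$. So $c_{j+1}=h(c_{j-1};d,c_j)$ lies on every line $a_ib_{i+j+1}$.

The $c_j$ are distinct, since $c_j\in a_0b_j$. From now on all subscripts lie in $\mathbb Z_n$.

**Step 2.** A *row* is a family $u=(u_i)_{i\in\mathbb Z_n}$ of distinct points, none on $C$, lying on a line through $d$. Write $u\to v$ if the rows $u,v$ lie on different lines and $u_i,v_{i+j},c_j$ are collinear for all $i,j$. *If $u\to v$, then $v\to w$ for some row $w$.*

For every $j\ne0$,

$$(v_{i-j},\,d,\,c_j,\,u_{i-j})\quad\text{is a quadrangle on}\quad(u_i;v_i,c_0).$$

Thus $w_i=h(u_i;v_i,c_0)$ lies on $v_{i-j}c_j$. This also holds for $j=0$, by the definition of $h$. Since $w_i$ lies on $v_ic_0$ and differs from $v_i$ and $c_0$, the points $w_i$ are distinct and lie neither on $C$ nor on the line of $v$.

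It follows that, for every $j\ne0$,

$$(d,\,v_{i+j},\,w_{i+j},\,c_j)\quad\text{is also a quadrangle on}\quad(u_i;v_i,c_0).$$

Hence $w_i\in dw_{i+j}$. So $w$ is a row, and $v\to w$.

**Step 3.** By Steps 1 and 2 there are rows $u^0\to u^1\to u^2\to\cdots$ with $u^0=(a_i)$ and $u^1=(b_i)$. Following the line $a_ic_j$ from row to row gives

$$u^t_{i+tj}\in a_ic_j\qquad\text{for all } i,j \text{ and all } t\ge 0.$$

Suppose $n=mk$ with $1<m,k<n$. Taking $t=k$ and $(i,j)=(k,0),(k,m),(0,1)$, we see that $u^k_k$ lies on the three lines $a_kc_0$, $a_kc_m$ and $a_0c_1$. The first two meet only in $a_k$, which is not on the third. This is a contradiction. ∎
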